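\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{definition}{\indent Definition}[section]
\newcommand{\cM}{\mathcal{M}}
\newcommand{\coeff}{\operatorname{Coeff}}

\title{A Short Proof of the Small-Weight Growth Rate Formula for Irregular Doubly-Generalized LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the formula of Flanagan, Paolini, Chiani and Fossorier for the growth rate of the weight distribution of irregular doubly-generalized LDPC (D-GLDPC) codes at small normalized weight $\alpha$. The upper bound evaluates the generating functions at one explicit point. The lower bound counts the codewords built from local codewords of weight $2$. No coefficient asymptotics are used and no optimization problem is solved. The error term $O(\alpha^2)$ of the original statement is obtained whenever no node has a local codeword of weight $3$. For every other ensemble the error is shown to be of exact order $\alpha^{3/2}$, so the result is as strong as it can be.
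\end{abstract}

\begin{IEEEkeywords}
Doubly-generalized LDPC codes, growth rate, irregular ensembles, weight distribution.
\end{IEEEkeywords}

\section{Introduction}

The average weight distribution of low-density parity-check (LDPC) codes was first studied by Gallager \cite{Gallager}, for regular ensembles. Irregular ensembles were treated in \cite{BM,OVZ,DRU}. In \cite{DRU} the growth rate $G(\alpha)$ of the weight distribution was shown to have initial slope $\log[\lambda'(0)\rho'(1)]$, where $\lambda$ and $\rho$ are the edge-perspective degree distributions. The same product governs the stability of iterative decoding over the binary erasure channel (BEC).

In a generalized LDPC code \cite{Tanner}, a check node (CN) may be any linear block code. In a doubly-generalized LDPC (D-GLDPC) code \cite{WF}, so may a variable node (VN). For D-GLDPC ensembles whose smallest local minimum distance is $2$ on both sides, the main theorem of Flanagan, Paolini, Chiani and Fossorier \cite{FPCF08} states that
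\begin{equation}
G(\alpha)=\alpha\log\left[\frac{1}{P^{-1}(1/C)}\right]+O(\alpha^2),
\label{eq:original}
\end{equation}
with $C$ and $P$ as in Section~\ref{sec:notation}. The number $P^{-1}(1/C)$ is also the stability bound over the BEC \cite{PFC}.

The argument in \cite{FPCF08} starts from the coefficient asymptotics of \cite{BM} and solves three constrained optimization problems by Lagrange multipliers. In the journal version \cite{FPCF11}, the formula is a special case of an expansion for arbitrary local minimum distances. There the error term is amended to $O(\alpha^{\xi})$, with $\xi\in\{3/2,2\}$. A further derivation \cite{FPCF13} first expresses $G$ through a system of four polynomial equations and then lets $\alpha\to0$; it yields the weaker error term $o(\alpha)$.

In this paper the formula is proved directly, with the exponent $\xi$ of \cite{FPCF11}, from two inequalities valid at finite length. The existence of the limit defining $G$ is proved as well. It is also shown that \eqref{eq:original}, as printed, is false whenever some node has a local codeword of weight $3$. The proof therefore gives \eqref{eq:original} for every ensemble for which it is true, and the best possible error term for all the others.

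The tools are classical. Bounding a coefficient by a value of its generating function goes back, in this subject, to \cite{Gallager}. The closest precedent for the lower bound is the work of Mulholland, Flanagan and Paolini \cite{MFP}, which extends \cite{OVZ}. For repetition VNs and a fixed weight $j$, they count local codewords of weight $2$ and obtain the limit $\binom{2j}{j}(\lambda'(0)C/4)^j$. Here that count is made uniform in $j$ and extended to generalized VNs. The simplification comes from two choices: an evaluation point at which the leading terms cancel for all edge weights at once, and a pigeonhole step that replaces the optimization over local input weights.

Section~\ref{sec:ensemble} recalls the ensemble, and Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:growth} contains the theorem and its proof. The existence of the limit and the sharpness of the error term are established in the Appendix.

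\section{Irregular D-GLDPC Code Ensemble}
\label{sec:ensemble}

The ensemble $\cM_n$ is that of \cite{FPCF08}. There are finite sets $I_c$ and $I_v$ of CN and VN types. A CN of type $t$ is a binary linear code of length $s_t$. A VN of type $t$ is a binary linear encoder with $k_t$ input bits and $q_t$ output bits. Every node has one socket for each bit of its local codeword. Fixed positive rational numbers $\rho_t$ and $\lambda_t$ give the fractions of edges attached to each CN and VN type. Put
\[
L=\sum_{t\in I_v}\frac{\lambda_t}{q_t},\qquad k=\max_{t\in I_v} k_t,\qquad q=\max_{t\in I_v} q_t .
\]
With $n$ VNs there are $E=n/L$ edges, $E\rho_t/s_t$ CNs of type $t$ and $E\lambda_t/q_t$ VNs of type $t$. The ensemble is defined when these numbers are integers. The VN sockets are joined to the CN sockets by a uniformly random permutation.

A \emph{word} consists of values for all VN input bits. It is a \emph{codeword} if the VN outputs, carried along the edges, form a local codeword at every CN. Let $N_w$ be the number of codewords of weight $w$.

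\medskip
\begin{definition}
For rational $\alpha>0$, call $n$ \emph{admissible} if $\cM_n$ is defined, $\alpha n\in\mathbb{Z}$ and $\mathbb{E}_{\cM_n}[N_{\alpha n}]>0$. The \emph{growth rate} is the limit, over admissible $n$,
\begin{equation}
G(\alpha)=\lim_{n\to\infty}\frac1n\log\mathbb{E}_{\cM_n}[N_{\alpha n}] .
\label{eq:G}
\end{equation}
\end{definition}

\begin{definition}
An \emph{assignment} of weight $v$ is a set of $v$ CN sockets. It is \emph{check-valid} if its indicator vector is a local codeword at each CN.
\end{definition}
\medskip

Let $U_n(v)$ be the number of check-valid assignments of weight $v$. Let $V_n(w,v)$ be the number of words of weight $w$ whose VN outputs have total weight $v$. The permutation sends the output support of such a word to a uniformly random assignment of weight $v$. Hence
\begin{equation}
\begin{split}
\mathbb{E}_{\cM_n}[N_w]&=\sum_{v=0}^{E}T_n(w,v),\\
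T_n(w,v)&=V_n(w,v)\,U_n(v)\Big/\binom{E}{v}.
\end{split}
\label{eq:mean}
\end{equation}

\section{Further Definitions and Notation}
\label{sec:notation}

Let $A^{(t)}(z)=\sum_u A^{(t)}_uz^u$ be the weight enumerator of CN type $t$. Let $B^{(t)}(x,y)=\sum_{i,u}B^{(t)}_{i,u}x^iy^u$ be the enumerator of VN type $t$, where $i$ is the input weight and $u$ the output weight. Then
\begin{align}
\sum_v U_n(v)z^v&=\prod_{t\in I_c}A^{(t)}(z)^{E\rho_t/s_t},\label{eq:U}\\
\sum_{w,v}V_n(w,v)x^wy^v&=\prod_{t\in I_v}B^{(t)}(x,y)^{E\lambda_t/q_t}.\label{eq:V}
\end{align}
Write $r$ and $p$ for the smallest minimum distances among the CN and VN types. Throughout, $r=p=2$. Define
\[
C=2\sum_{t\in I_c}\frac{\rho_tA^{(t)}_2}{s_t},\qquad
P(x)=2\sum_{t\in I_v}\frac{\lambda_t}{q_t}\sum_{i}B^{(t)}_{i,2}\,x^i .
\]
Then $C>0$, and $P$ is a nonzero polynomial with nonnegative coefficients, degree at most $k$ and $P(0)=0$. So there is a unique $x_0=P^{-1}(1/C)>0$, and the polynomial
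\[
Q(x)=C\,P(x_0x)
\]
has nonnegative coefficients summing to $1$. Set
\[
\xi=\begin{cases}3/2&\text{if some node has a codeword of weight 3,}\\
2&\text{otherwise.}\end{cases}
\]
Thus every nonzero local codeword has weight $2$ or weight at least $2\xi$.

Logarithms are natural, $H$ is the binary entropy function, and $\coeff[f,x^w]$ is the coefficient of $x^w$ in $f$. Constants depend only on the node types and on the fractions $\rho_t,\lambda_t$. The only result quoted is the standard estimate \cite[Ch.~11]{CT}
\begin{equation}
\frac{e^{EH(v/E)}}{E+1}\le\binom{E}{v}\le e^{EH(v/E)} .
\label{eq:binom}
\end{equation}
In particular, $\binom{2j}{j}\ge4^j/(2j+1)$.

\section{Growth Rate for the D-GLDPC Code Ensemble}
\label{sec:growth}

\begin{theorem}
\label{thm:main}
Let $r=p=2$. For all sufficiently small rational $\alpha>0$, the limit \eqref{eq:G} exists and
\[
G(\alpha)=\alpha\log\left[\frac{1}{P^{-1}(1/C)}\right]+O(\alpha^{\xi}).
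\]
\end{theorem}
\medskip

The exponent cannot be raised when it equals $3/2$.

\medskip
\begin{proposition}
\label{prop:sharp}
If $r=p=2$ and some node has a local codeword of weight $3$, then there is a constant $c_0>0$ such that, for all sufficiently small rational $\alpha>0$,
\[
G(\alpha)\ge\alpha\log(1/x_0)+c_0\,\alpha^{3/2}.
\]
\end{proposition}
\medskip

For example, \eqref{eq:original} fails for an ordinary LDPC ensemble with VNs of degrees $2$ and $3$.\footnote{The exponent $\xi$ equals $\min\{\bar r/2,\bar p/2,2\}$ in the notation of \cite{FPCF11}, where $\bar r$ and $\bar p$ are the smallest local weights above $2$ on the two sides. In the case distinction printed beside this minimum in the arXiv text, ``$\bar r>3$ or $\bar p>3$'' should read ``$\bar r>3$ and $\bar p>3$''.} The proposition is proved in the Appendix and plays no part in the proof of the theorem, which now follows in three parts.

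\subsection{Upper bound on the expected number of codewords}

Let $w\ge1$ and $T_n(w,v)>0$. At most $w$ VNs have a nonzero input, so $1\le v\le qw$. Put
\[
\beta=v/E\in(0,1],\qquad y=\sqrt{\beta C},\qquad z=\sqrt{\beta/C}.
\]
These values satisfy $Cz^2=P(x_0)y^2=yz=\beta$.

A single term of \eqref{eq:U} or \eqref{eq:V} is at most the whole sum. Using also $a\le e^{a-1}$, we get
\begin{align*}
U_n(v)&\le z^{-v}\exp\Big\{E\sum_{t}\frac{\rho_t}{s_t}\big(A^{(t)}(z)-1\big)\Big\},\\
V_n(w,v)&\le x_0^{-w}y^{-v}\exp\Big\{E\sum_{t}\frac{\lambda_t}{q_t}\big(B^{(t)}(x_0,y)-1\big)\Big\}.
\end{align*}
In the two sums over $t$, the local codewords of weight $2$ contribute $Cz^2/2=\beta/2$ and $P(x_0)y^2/2=\beta/2$. Every other term is a constant times $\beta^{u/2}$ with $u\ge2\xi$. So, for a constant $K$,
\[
V_n(w,v)\,U_n(v)\le x_0^{-w}\beta^{-v}\exp\{E(\beta+K\beta^{\xi})\}.
\]
Since $-\log(1-\beta)\ge\beta$, we have $H(\beta)\ge-\beta\log\beta+\beta-\beta^2$. Then \eqref{eq:binom} gives
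\[
\binom{E}{v}^{-1}\le(E+1)\,\beta^{v}\exp\{E(-\beta+\beta^2)\}.
\]
On multiplying the last two inequalities, the powers $\beta^{\pm v}$ and the terms $\pm E\beta$ cancel. Now use $\beta^2\le\beta^\xi\le(qw/E)^\xi$ and sum over $v$:
\begin{equation}
\mathbb{E}_{\cM_n}[N_w]\le(E+1)^2x_0^{-w}\exp\big\{(K+1)E\,(qw/E)^{\xi}\big\}.
\label{eq:upper}
\end{equation}

\subsection{Number of codewords built from local codewords of weight 2}
\label{sub:count}

A \emph{pattern} is a node together with one of its nonzero local codewords; its weight is the weight of that codeword. Sort the CN patterns into classes by weight, and the VN patterns by weight and input weight. Each class has size a fixed multiple of $E$, and each node carries boundedly many patterns. So there is a constant $\kappa\ge2$ such that any one node accounts for at most a fraction $\kappa/E$ of any nonempty class. Choosing patterns one at a time gives the following fact.

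\medskip
\noindent$(*)$ \emph{Let $\kappa J<E$. Among the sequences of $J$ patterns from prescribed classes, a fraction at least $(1-\kappa J/E)^J$ lie on $J$ distinct nodes.}
\medskip

Let $1\le j\le w<E/\kappa$. By the definitions of $C$ and $P$, there are $(EC/2)^j$ sequences of $j$ CN patterns of weight $2$, and
\[
(E/2)^j\coeff[P^j,x^w]=\Big(\frac{E}{2C}\Big)^jx_0^{-w}\coeff[Q^j,x^w]
\]
sequences of $j$ VN patterns of weight $2$ with total input weight $w$. A sequence on distinct nodes determines a check-valid assignment, or a word, by setting all other nodes to zero. Each assignment or word so obtained comes from $j!$ sequences. By $(*)$,
\begin{multline*}
V_n(w,2j)\,U_n(2j)\ge\\
\Big(1-\frac{\kappa j}{E}\Big)^{2j}\frac{E^{2j}}{4^j(j!)^2}\,x_0^{-w}\coeff[Q^j,x^w].
\end{multline*}
Divide by $\binom{E}{2j}\le E^{2j}/(2j)!$. The middle factor becomes $4^{-j}\binom{2j}{j}\ge1/(2j+1)$. Since $j\le w$, \eqref{eq:mean} yields
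\begin{equation}
\mathbb{E}_{\cM_n}[N_w]\ge\frac{(1-\kappa w/E)^{2w}}{2w+1}\,x_0^{-w}\coeff[Q^j,x^w].
\label{eq:lower}
\end{equation}

\subsection{Growth rate of the ensemble sequence}
\label{sub:finish}

Fix a rational $\alpha$ with $0<\alpha<1/(\kappa L)$. Fix $n_0$ such that $\cM_{n_0}$ is defined and $w_0=\alpha n_0$ is an integer.

For each $h\ge1$, the coefficients of $Q^h$ are nonnegative, sum to $1$, and vanish outside the degrees $h,\dots,kh$. Hence $\coeff[Q^h,x^g]\ge1/(kh)$ for some $g$ with $h\le g\le kh$. Raising to the power $w_0$,
\begin{equation}
\coeff[Q^{w_0h},x^{w_0g}]\ge(kh)^{-w_0}.
\label{eq:pigeon}
\end{equation}
Apply \eqref{eq:lower} with $n=n_0g$, $w=w_0g=\alpha n$ and $j=w_0h$. As $h\le n$, the right side of \eqref{eq:pigeon} is $e^{-o(n)}$. Letting $h\to\infty$, we obtain infinitely many admissible $n$, along which
\[
\frac1n\log\mathbb{E}_{\cM_n}[N_{\alpha n}]\ge\alpha\log\frac1{x_0}+2\alpha\log(1-\kappa L\alpha)-o(1).
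\]
One such sequence suffices, because the limit \eqref{eq:G} exists. This is presupposed in the definition of $G$ in \cite{FPCF08}, and is proved in the Appendix.

\medskip
\begin{lemma}
\label{lem:limit}
If there are infinitely many admissible $n$, the limit \eqref{eq:G} exists.
\end{lemma}
\medskip

Together with \eqref{eq:upper} at $w=\alpha n$, this gives
\[
2\alpha\log(1-\kappa L\alpha)\le G(\alpha)-\alpha\log\frac1{x_0}\le\frac{K+1}{L}(qL\alpha)^{\xi}.
\]
The left side is $O(\alpha^2)$ and the right side is $O(\alpha^\xi)$. Theorem~\ref{thm:main} is proved.

\section{Conclusion}

The small-weight growth rate of a D-GLDPC ensemble with $r=p=2$ follows from the two finite-length bounds \eqref{eq:upper} and \eqref{eq:lower}. The equation $CP(x_0)=1$ has a direct role in each. It makes the leading terms cancel in the upper bound, and it makes $Q$ a probability generating function in the lower bound. The error term is $O(\alpha^2)$ exactly when no local codeword has weight $3$, and has order $\alpha^{3/2}$ otherwise.

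\appendix

\section*{Proof of Lemma~\ref{lem:limit}}

The argument is a variant of Fekete's lemma. Write $f(n)=n^{-1}\log\mathbb{E}_{\cM_n}[N_{\alpha n}]$, so that $f(n)\le k\log2$. Fix an admissible $a$, put $E_a=a/L$, and let $v$ maximize $T_a(\alpha a,v)$.

Every admissible $n$ can be written as $\mu a+b$, where $\mu\ge0$ and $b$ is the least admissible integer congruent to $n$ modulo $a$. Only finitely many $b$ occur. For each, fix $v_b$ with $T_b(\alpha b,v_b)>0$. The nodes of $\cM_n$ split into $\mu$ copies of those of $\cM_a$ and one copy of those of $\cM_b$. Concatenating words and assignments gives, for $v'=\mu v+v_b$,
\[
V_n(\alpha n,v')\,U_n(v')\ge\big[V_a(\alpha a,v)\,U_a(v)\big]^{\mu}.
\]
As $n\to\infty$ we have $\mu/n\to1/a$ and $v'/E\to v/E_a$. Apply \eqref{eq:mean}, the upper bound in \eqref{eq:binom} to $\binom{E}{v'}$, and then the lower bound to $\binom{E_a}{v}$:
\begin{align*}
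\liminf_{n} f(n)&\ge\frac1a\log\Big[V_a(\alpha a,v)\,U_a(v)\,e^{-E_aH(v/E_a)}\Big]\\
&\ge\frac1a\log\frac{T_a(\alpha a,v)}{E_a+1}\\
&\ge f(a)-\frac2a\log(E_a+1).
\end{align*}
Letting $a\to\infty$ along a sequence attaining $\limsup f$ proves the lemma.

\section*{Proof of Proposition~\ref{prop:sharp}}

We repeat the count of Section~\ref{sub:count}, with $5\ell$ further patterns appended to the two sequences.
\begin{itemize}
\item If a CN has a codeword of weight $3$, fix $i$ such that $\coeff[P,x^i]>0$. Append $2\ell$ CN patterns of weight $3$, and $3\ell$ VN patterns of weight $2$ and input weight $i$. Put $d=3i$.
\item Otherwise a VN has a codeword of weight $3$, say with input weight $i$. Append $2\ell$ VN patterns of that class, and $3\ell$ CN patterns of weight $2$. Put $d=2i$.
\end{itemize}
In both cases each side has total weight $2j+6\ell$, the input weight increases by $d\ell$, and $d\le3k$.

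Choose a constant $c>0$ such that every nonempty class has at least $cE$ members. Define the constants
\[
c_1=c^5x_0^d,\qquad\epsilon=\sqrt{c_1L/(2ke)} .
\]
Let $\alpha$ be so small that $\epsilon\sqrt\alpha\le1/3$ and $2\kappa L\alpha<1$. Take $n_0,w_0,h,g$ as in Section~\ref{sub:finish}, with $h$ large, and put
\[
j=w_0h,\qquad\ell=w_0\lfloor\epsilon\sqrt\alpha\,h\rfloor,\qquad w=w_0g+d\ell .
\]
Then $n=w/\alpha$ is a multiple of $n_0$, and $3\ell\le j\le w\le2kj$.

Let the first $j$ VN patterns have total input weight $w_0g$. By \eqref{eq:pigeon}, the number of pairs of sequences, one for each side, is at least
\[
(E/2)^{2j}\,x_0^{-w_0g}\,(kh)^{-w_0}\,(cE)^{5\ell}.
\]
Each sequence has length at most $2w$. By $(*)$, a fraction at least $(1-2\kappa L\alpha)^{4w}$ of the pairs use distinct nodes. A given word and assignment arise from at most $j!\,(2\ell)!\,(j+3\ell)!$ pairs.

Now divide by $\binom{E}{2j+6\ell}\le E^{2j+6\ell}/(2j+6\ell)!$, and use
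\begin{align*}
\frac{(2j+6\ell)!}{j!\,(j+3\ell)!\,(2\ell)!}
&\ge\binom{2j+6\ell}{j+3\ell}\frac{j^{3\ell}}{(2\ell)^{2\ell}}\\
&\ge\frac{4^j}{4w+1}\Big(\frac{j^3}{\ell^2}\Big)^{\ell}.
\end{align*}
Since $x_0^{-w_0g}=x_0^{-w}x_0^{d\ell}$, the result is
\[
\mathbb{E}_{\cM_n}[N_w]\ge\frac{(1-2\kappa L\alpha)^{4w}}{(4w+1)(kh)^{w_0}}\,x_0^{-w}\Big(\frac{c_1j^3}{E\ell^2}\Big)^{\ell}.
\]
Here $j^2/\ell^2\ge1/(\epsilon^2\alpha)$ and $j/E\ge L\alpha/(2k)$. So the last factor is at least $e^{\ell}$, by the choice of $\epsilon$. Moreover $j/n\ge\alpha/(2k)$, and $\ell/j\to\epsilon\sqrt\alpha$ as $h\to\infty$. By Lemma~\ref{lem:limit},
\[
G(\alpha)\ge\alpha\log\frac1{x_0}+\frac{\epsilon}{2k}\,\alpha^{3/2}+4\alpha\log(1-2\kappa L\alpha).
\]
The last term is $O(\alpha^2)$, so the proposition holds with $c_0=\epsilon/(4k)$.

\begin{thebibliography}{99}

\bibitem{Gallager}
R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

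\bibitem{BM}
D.~Burshtein and G.~Miller, ``Asymptotic enumeration methods for analyzing LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, pp.~1115--1131, 2004.

\bibitem{OVZ}
A.~Orlitsky, K.~Viswanathan, and J.~Zhang, ``Stopping set distribution of LDPC code ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, pp.~929--953, 2005.

\bibitem{DRU}
C.~Di, T.~Richardson, and R.~Urbanke, ``Weight distribution of low-density parity-check codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, pp.~4839--4855, 2006.

\bibitem{Tanner}
R.~M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~5, pp.~533--547, 1981.

\bibitem{WF}
Y.~Wang and M.~Fossorier, ``Doubly generalized LDPC codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2006.

\bibitem{FPCF08}
M.~F. Flanagan, E.~Paolini, M.~Chiani, and M.~Fossorier, ``On the growth rate of the weight distribution of irregular doubly-generalized LDPC codes,'' in \emph{Proc. 46th Allerton Conf.}, 2008. arXiv:0808.3504.

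\bibitem{PFC}
E.~Paolini, M.~Fossorier, and M.~Chiani, ``Doubly-generalized LDPC codes: Stability bound over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{FPCF11}
M.~F. Flanagan, E.~Paolini, M.~Chiani, and M.~Fossorier, ``On the growth rate of the weight distribution of irregular doubly-generalized LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011. arXiv:0903.1588.

\bibitem{FPCF13}
M.~F. Flanagan, E.~Paolini, M.~Chiani, and M.~Fossorier, ``Spectral shape of doubly-generalized LDPC codes: Efficient and exact evaluation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1204.2435.

\bibitem{MFP}
I.~P. Mulholland, M.~F. Flanagan, and E.~Paolini, ``Minimum distance distribution of irregular generalized LDPC code ensembles,'' 2013. arXiv:1302.0522.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Hoboken, NJ: Wiley, 2006.

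\end{thebibliography}

\end{document}
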